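\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem}
\theorembodyfont{\rm}
\theoremstyle{change}
\newtheorem{thm}{Theorem\hskip 5mm}[section]
\newtheorem{prop}[thm]{Proposition\hskip 5mm}
\newtheorem{cor}[thm]{Corollary\hskip 5mm}
\newtheorem{lem}[thm]{Lemma\hskip 5mm}
\newtheorem{exa}[thm]{Example\hskip 5mm}
\newtheorem{note}[thm]{Note\hskip 5mm}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\St{{\rm St}}
\def\sg{{\rm sg}}
\def\l{\lambda}
\def\u{\varepsilon}
\def\C{{\cal C}}
\def\X{{\cal X}}
\def\pf{\noindent{\it Proof.} }

\begin{document}

\begin{center}
{\bf Steinberg lattices of finite reductive groups and their modular reductions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $q$ be a power of a prime $p$, let $G=\GL_n(q)$ with $n\geq 2$, and let $\ell$ be a prime other than $p$. Throughout, $R$ is a discrete valuation ring of characteristic $0$ that contains a primitive $p$-th root of unity and whose residue field $K=R/\pi R$ has characteristic $\ell$. We write $F$ for its field of fractions, $\nu$ for the valuation with $\nu(\pi)=1$, and $\nu_\ell$ for the usual $\ell$-adic valuation. We put $\rho=\nu(\ell)$.

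A Steinberg lattice is a $G$-stable full $R$-lattice in the Steinberg module $\St$ of $G$ over $F$. The classical one is
$$
I=RG\cdot\u,\qquad \u=\sum_{w\in S_n}\sg(w)\,w\sum_{b\in B}b,
$$
where $B$ is the upper triangular group. Its reduction is $L=I/\pi I$. Our aim is to find all Steinberg lattices, together with all submodules of the reduction of each of them. We then carry the method over to the other finite reductive groups.

Steinberg [13] showed that $L$ is irreducible exactly when $\ell\nmid[G:B]$. Gow [7] used an invariant bilinear form on $I$ to construct a filtration
\begin{equation}\label{gow}
L=L(0)\supseteq L(1)\supseteq L(2)\supseteq\cdots.
\end{equation}
Its study was continued by Szechtman [14], with $\rho=1$, in terms of the integers
$$
e=\min\Big\{i\geq2\,:\,\ell\text{ divides }\frac{q^i-1}{q-1}\Big\},\qquad d=\nu_\ell\Big(\frac{q^e-1}{q-1}\Big).
$$
He decomposed the factors of (\ref{gow}) into irreducible modules attached to the partitions of $n$ with parts in $\{1,e,e\ell,e\ell^2,\dots\}$. He also proved that (\ref{gow}) is both the socle and the radical series of $L$ when $d=1$. Four questions were left open in [14].
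\begin{enumerate}
\item Do distinct partitions give distinct irreducible modules?
\item Is (\ref{gow}) the socle and radical series of $L$ when $d>1$?
\item Can a Steinberg lattice have completely reducible reduction when $\ell\mid[G:B]$?
\item Is $[P:Q]I'(P)\subseteq I'(Q)$ for standard parabolic subgroups $Q\subseteq P$? Here $I'(P)$ is a cyclic sublattice of $I$, recalled in Section \ref{pre}.
\end{enumerate}
The first was answered affirmatively by Geck [6], who found the composition length of $L$, also for classical groups at linear primes. Mautner [9] has recently related the dual of (\ref{gow}) to matroidal Schur algebras.

There is a further source of information about $L$. The theory of Brundan, Dipper and Kleshchev [1] matches it with a quantum divided power. Over a field, the submodules of symmetric powers, which are dual to divided powers, were described through carry patterns by Doty [5] and, in the quantum case, by Thams [15]. We therefore regard the submodule lattice of the one module $L$ as implicit in the literature, and the poset $\C$ below is essentially that of carry patterns. What we add is the integral structure, which governs all Steinberg lattices at once and is not confined to $\GL_n(q)$.

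Let $\C$ be the finite set of sequences $c=(c_0,c_1,\dots)$ of non-negative integers with
$$
ec_0\leq n,\qquad \ell c_{i+1}\leq c_i\quad(i\geq0),
$$
ordered componentwise. Put $d_0=\rho d$ and $d_i=\rho$ for $i\geq1$. Our main result for $\GL_n(q)$, Theorem \ref{gl}, holds for all $n,q,\ell$ and $R$. It says that the image of $RG$ in ${\rm End}_F(\St)$ is Morita equivalent to the ring of $\C\times\C$ matrices whose $(c',c)$ entry has valuation at least
\begin{equation}\label{main}
m(c,c')=\sum_{i\geq0}d_i\max(0,c'_i-c_i).
\end{equation}
The Steinberg lattices correspond bijectively to the functions $v:\C\to\mathbb Z$ that increase by an amount in $[0,d_i]$ whenever $c_i$ is raised by one. The submodules of the reduction are read off from the places where this amount is $0$ or $d_i$.

The three remaining questions are settled as a consequence. We find the socle and radical series of $L$ for every $d$. They always agree with each other, and they agree with (\ref{gow}) if and only if $d=1$ or $\lfloor n/e\rfloor\leq\ell$ (Theorem \ref{soc}). For $\rho=1$ and $\ell\mid [G:B]$, a completely reducible reduction exists if and only if $d\geq2$ and $n<e\ell$ (Theorem \ref{ss}). The fourth question has a positive answer, and the factor $[P:Q]$ is optimal (Corollary \ref{index}).

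Behind (\ref{main}) lies a formula valid in all types. Each linear character $\l$ of a Sylow $p$-subgroup of $B$ gives an eigenvector $E_\l\in I$. We compute the least power of $\pi$ that carries $E_\mu$ into $RG\cdot E_\l$. Theorem \ref{exp} does this for every finite reductive group with connected centre, in terms of indices of parabolic subgroups. Theorem \ref{graded} removes the hypothesis on the centre, at the cost of using centralizers of semisimple elements as well. No prime $\ell\neq p$ is excluded. This yields the full classification of Steinberg lattices for $\SL_n(q)$, with a closed formula (Theorem \ref{sl}), and for the classical groups at linear primes.

The method has an exact limit. The eigenvectors determine the lattices if and only if every composition factor of $L$ contains one of the characters $\l$ (Theorem \ref{lat}). This fails, for instance, for ${\rm GU}_3(q)$ with $\ell\mid q+1$. In such cases our formulas remain true, but we do not determine the composition factors that contain no $\l$.

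The paper is arranged as follows. Section \ref{pre} fixes notation. Sections \ref{comp} and \ref{lats} treat general groups, Sections \ref{gls} and \ref{socs} treat $\GL_n(q)$, and Section \ref{disc} deals with disconnected centres. Examples are given in Section \ref{exs}. The two longer computations needed in Section \ref{disc} are placed in Appendices A and B. Numbered references to [14] follow its arXiv version.

\section{Preliminaries}\label{pre}

\subsection{Notation}

Until the end of Section \ref{lats}, $G={\bf G}^\sigma$ is the group of fixed points of a Steinberg endomorphism $\sigma$ of a connected reductive group $\bf G$ in characteristic $p$. We use the standard properties of its split $BN$-pair, as found in Chapter 2 of [2].

Let $B=UH$ be the Borel subgroup and $W$ the Weyl group of this $BN$-pair. Let $\Phi$ be the root system of the Coxeter group $W$, with simple roots $\Pi$ and root subgroups $U_\alpha$. An element of $W$ also denotes a representative in $G$. The number $q_w=|BwB/B|$ is a power of $p$, hence a unit of $R$.

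For $X\subseteq\Pi$ we have the parabolic subgroup $P_X=U_X\rtimes G_X$, with Levi factor $G_X$, and $W_X$, $\Phi_X$ have their usual meanings. The longest elements of $W_X$ and $W$ are $w_X$ and $w_0$. We write $Z\leq_W X$ if $wZ\subseteq X$ for some $w\in W$, and we put
$$
\phi(X)=\nu([P_X:B])=\nu([G_X:H]).
$$
Then $Z\leq_W X$ implies $\phi(Z)\leq\phi(X)$.

Let $U^*$ be the group of fixed points of the subgroup of $\bf G$ generated by its positive non-simple root subgroups. The group $U/U^*$ is the direct product of the images of the $U_\alpha$, $\alpha\in\Pi$, and is an elementary abelian $p$-group. Let $\Omega$ be the set of homomorphisms $U\to R^*$ that are trivial on $U^*$. For $\GL_n(q)$ these are all the homomorphisms. The support of $\l\in\Omega$ is
$$
J(\l)=\{\alpha\in\Pi:\l\text{ is non-trivial on }U_\alpha\}.
$$
If the centre of $\bf G$ is connected, then characters with the same support are $H$-conjugate (Section 8.1 of [2], applied to Levi subgroups). We will use the idempotents
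$$
\eta_\l=\frac1{|U|}\sum_{u\in U}\l(u)u,\qquad \eta_X=\frac1{|U_X|}\sum_{u\in U_X}u
$$
of $RG$. Note that $\eta_X$ commutes with $P_X$, and that $\eta_\l\eta_X=\eta_\l=\eta_X\eta_\l$ when $X=J(\l)$.

\subsection{The eigenvectors $E_\l$}

We view $I=RG\cdot\u$ as a module of functions $G/B\to R$, where $\u$ takes the value $\sg(w)$ at $wB$ and vanishes elsewhere. By [13] the $u\u$, $u\in U$, form a basis of $I$, and $\St=F\otimes_R I$ is absolutely irreducible. Gow's form is $f(\xi,\xi')=\sum_{gB}\xi(gB)\xi'(gB)$. For $\l\in\Omega$ put
$$
E_\l=\sum_{u\in U}\l(u)u\u .
$$
Then $uE_\l=\l(u)^{-1}E_\l$ and $\eta_\l I=RE_\l$. Also $hE_\l=E_{{}^h\!\l}$ for $h\in H$. Hence, for a connected centre, $RG\cdot E_\l$ depends only on $P=P_{J(\l)}$. This is the module $I'(P)$ of [14].

The next two formulas are in [7] and [14], and we recall their proofs. Let $X=J(\l)$. The Bruhat decomposition shows that $E_\l(wB)$ is $\sg(w)$ times the sum of the values of $\l$ on $U\cap wUw^{-1}$. Therefore, for $u\in U$,
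\begin{equation}\label{val}
E_\l(uwB)=\begin{cases}\l(u)\,\sg(w)\,|U\cap wUw^{-1}|&\text{if }w^{-1}X\subseteq\Phi^-,\\0&\text{otherwise.}\end{cases}
\end{equation}
Writing $w=yw_0$, we find that $f(E_\l,\u)$ is the sum of the $q_y$ with $y^{-1}X\subseteq\Phi^+$. This sum is $[G:P_X]$, so
\begin{equation}\label{form}
f(E_\l,u\u)=\l(u)[G:P_X].
\end{equation}

For $g\in RG$ and $\l,\mu\in\Omega$, define $g_{\mu\l}\in R$ by $\eta_\mu gE_\l=g_{\mu\l}E_\mu$, and put
$$
m(\l,\mu)=\min_{g\in G}\nu(g_{\mu\l}).
$$
This non-negative integer is finite because $\St$ is irreducible. It is the least $k$ with $\pi^kE_\mu\in RG\cdot E_\l$. Consequently $m(\l,\l)=0$ and
\begin{equation}\label{tri}
m(\l,\mu)\leq m(\l,\kappa)+m(\kappa,\mu),\qquad \l,\kappa,\mu\in\Omega.
\end{equation}
Let $Y=J(\mu)$. The adjoint of $\eta_\mu$ with respect to $f$ is $\eta_{\mu^{-1}}$, so (\ref{form}) gives
\begin{equation}\label{coef}
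f(gE_\l,E_{\mu^{-1}})=g_{\mu\l}\,|U|\,[G:P_Y].
\end{equation}
As $f$ is symmetric and $G$-invariant, we obtain
\begin{equation}\label{sym}
g_{\mu\l}\,[G:P_Y]=(g^{-1})_{\l^{-1}\mu^{-1}}\,[G:P_X],\qquad g\in G.
\end{equation}

\section{Computation of $m(\l,\mu)$}\label{comp}

The first lemma extends Theorem 4.1 of [14] to all types.

\begin{lem}\label{down}
Let $\l\in\Omega$, $X=J(\l)$ and $Z\leq_W X$. There is $t\in W$ with $tZ\subseteq X$ and the following property. Choose any representative of $t$, and let $\kappa\in\Omega$ be the character with support $Z$ such that $\kappa(u)=\l(tut^{-1})$ for $u\in U\cap G_Z$. Then $(t^{-1})_{\kappa\l}$ is a unit.
\end{lem}

\pf Suppose $wZ\subseteq X$, and let $z$ be the longest element of $W_Xw$. Then $z^{-1}\Phi_X^+\subseteq\Phi^-$ and $z\Phi_Z\subseteq\Phi_X$. For $\alpha\in Z$ it follows that $-z\alpha\in\Phi_X^+$. Expanding $-z\alpha$ in the basis $X$ expresses the simple root $\alpha$ as a non-negative combination of the linearly independent positive roots $-z^{-1}\beta$, $\beta\in X$. Only one of them can occur, so $-z\alpha\in X$. Thus $t=zw_Z$ maps $Z$ into $X$.

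The group $U_Z$ fixes the coset $w_ZB$, and $tw_ZB=zB$. Hence
$$
(\eta_\kappa t^{-1}E_\l)(w_ZB)=\frac1{|U\cap G_Z|}\sum_{u\in U\cap G_Z}\kappa(u)\,E_\l(tu^{-1}t^{-1}zB)=E_\l(zB).
$$
By (\ref{val}), both $E_\l(zB)$ and $E_\kappa(w_ZB)$ are units. Their quotient is $(t^{-1})_{\kappa\l}$.

\begin{lem}\label{div}
If $Z\subseteq\Pi$ and $\xi\in I$ is fixed by $U_Z$, then $f(\xi,I)\subseteq[G:P_Z]R$.
\end{lem}

\pf All $u^{-1}\xi$, $u\in U$, are fixed by $U_Z$, so it suffices to consider $f(\xi,\u)$.

Let $s$ be a simple reflection and $g\in G$. The set $g(B\cup BsB)/B$ contains either no coset $wB$ or exactly two of them, $wB$ and $wsB$. Thus the values of $\u$, and hence those of any element of $I$, add up to $0$ on each such set. By induction on the length of $y\in W$, the values of $\xi$ on $gByB/B$ add up to $\sg(y)\xi(gB)$.

Each element of $W$ is uniquely $wy$ with $w\in W_Z$ and $y^{-1}Z\subseteq\Phi^+$. For such $y$ we have $ByB=U_ZyB$, and $w$ normalizes $U_Z$. So $\xi$ is constant on $wByB/B$, and $q_y\,\xi(wyB)=\sg(y)\xi(wB)$. Therefore
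$$
f(\xi,\u)=\Big(\sum_y q_y^{-1}\Big)\sum_{w\in W_Z}\sg(w)\xi(wB).
$$
The sum of all $q_w^{-1}$ over $W$ is $[G:B]/|U|$, and over $W_Z$ it is $[P_Z:B]/|U\cap G_Z|$. Hence $\sum_yq_y^{-1}=[G:P_Z]/|U_Z|$, and the lemma follows.

\medskip

The next identity is familiar from the Mackey formula of Harish-Chandra theory.

\begin{lem}\label{mack}
Let $X,Y\subseteq\Pi$, let $x$ be the shortest element of $W_YxW_X$, and put $Z=Y\cap xX$ and $Z'=x^{-1}Z$. Then $\eta_Yx\eta_X=\eta_Zx\eta_{Z'}$.
\end{lem}

\pf We have $x^{-1}\Phi_Y^+\subseteq\Phi^+$ and $\Phi_Y\cap x\Phi_X=\Phi_Z$ (Section 2.7 of [2]). Hence $U_Z\cap G_Y\subseteq xU_Xx^{-1}$. Since $U_Z=U_Y(U_Z\cap G_Y)$, we get $\eta_Yx\eta_X=\eta_Zx\eta_X$. By symmetry $\eta_Yx\eta_X=\eta_Yx\eta_{Z'}$. Multiplying the last equation on the left by $\eta_Z$ gives the result.

\begin{thm}\label{exp}
Suppose that the centre of $\bf G$ is connected. Then $m(\l,\mu)$ depends only on $X=J(\l)$ and $Y=J(\mu)$. Denoting it by $m(X,Y)$, we have
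$$
m(X,Y)=\min\{\nu([P_Y:P_Z])\,:\,Z\subseteq Y,\ Z\leq_W X\}.
$$
\end{thm}

\pf The first assertion holds because characters with the same support are $H$-conjugate.

Let $Z\subseteq Y$ and $Z\leq_WX$. Lemma \ref{down} gives $m(X,Z)=0$ and $m(Y,Z)=0$. From the latter and (\ref{sym}) we get $m(Z,Y)=\nu([P_Y:P_Z])$. Thus $m(X,Y)\leq\nu([P_Y:P_Z])$ by (\ref{tri}).

Conversely, write $g\in G$ as $g=g_1xg_2$ with $g_1\in P_Y$, $g_2\in P_X$, and $x$ as in Lemma \ref{mack}. The vectors $g_2E_\l$ and $g_1^{-1}E_{\mu^{-1}}$ are fixed by $U_X$ and $U_Y$ respectively. With $Z$ and $Z'$ as in that lemma,
$$
f(gE_\l,E_{\mu^{-1}})=f(\eta_Yx\eta_Xg_2E_\l,\,g_1^{-1}E_{\mu^{-1}})=f(\eta_Zx\eta_{Z'}g_2E_\l,\,g_1^{-1}E_{\mu^{-1}}).
$$
This lies in $[G:P_Z]R$ by Lemma \ref{div}. Now (\ref{coef}) gives $g_{\mu\l}\in[P_Y:P_Z]R$, where $Z\subseteq Y$ and $Z\leq_WX$.

\begin{cor}\label{index}
Suppose that the centre of $\bf G$ is connected, and let $Q\subseteq P$ be standard parabolic subgroups. Then $I'(Q)\subseteq I'(P)$. For $a\in R$ we have $aI'(P)\subseteq I'(Q)$ if and only if $a\in[P:Q]R$.
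\end{cor}

\pf For $Z\subseteq Y$ we saw that $m(Y,Z)=0$ and $m(Z,Y)=\nu([P_Y:P_Z])$.

\section{Classification of Steinberg lattices}\label{lats}

No assumption on the centre is made in this section. The passage from exponents to lattices follows the theory of graduated orders, for which see Plesken [10]. We include the arguments, since $R$ need not be complete.

Call $\l,\mu\in\Omega$ equivalent if $m(\l,\mu)=m(\mu,\l)=0$, and let $\X$ be the set of classes. By (\ref{tri}), $m$ is defined on $\X\times\X$. We use the same letter for a character and its class. A function $v:\Omega\to\mathbb Z$ is {\em admissible} if
$$
v(\mu)\leq v(\l)+m(\l,\mu)\quad\text{for all }\l,\mu.
$$
Such a function is constant on classes. It defines a relation on $\X$ by
$$
\mu\preceq_v\l\iff v(\mu)=v(\l)+m(\l,\mu),
$$
which is a partial order by (\ref{tri}). It also defines the Steinberg lattice
$$
M_v=\sum_{\l\in\Omega}\pi^{v(\l)}RG\cdot E_\l .
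$$
In the other direction, a Steinberg lattice $M$ gives an admissible function $v_M$ through $\eta_\l M=\pi^{v_M(\l)}RE_\l$. The definition of $m$ shows that $v_{M_v}=v$.

We say that $\l$ occurs in a $KG$-module $D$ if $\eta_\l D\neq0$, and we consider the condition
\begin{center}
(E)\quad in every composition factor of $L$ some $\l\in\Omega$ occurs.
\end{center}

\begin{thm}\label{lat}
(a) Each $\l\in\Omega$ occurs in exactly one composition factor $D_\l$ of $L$. This factor is absolutely irreducible and has multiplicity one. Moreover, $D_\l\cong D_\mu$ if and only if $\l$ and $\mu$ are equivalent.

(b) Every Steinberg lattice is of the form $M_v$ if and only if (E) holds.

\noindent Suppose now that (E) holds.

(c) We have $M_v\cong M_{v'}$ if and only if $v-v'$ is constant.

(d) Sending a submodule of $M_v/\pi M_v$ to its set of composition factors is a lattice isomorphism onto the set of subsets of $\X$ that are closed downwards under $\preceq_v$.

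(e) The image $\Lambda$ of $RG$ in ${\rm End}_F(\St)$ is Morita equivalent to the ring of $\X\times\X$ matrices whose $(\mu,\l)$ entry lies in $\pi^{m(\l,\mu)}R$.
\end{thm}

\pf (a) The first two assertions hold because $\dim\eta_\l L=1$. If $\l$ and $\mu$ are equivalent, the images of $E_\l$ and $E_\mu$ generate the same submodule of $L$, and both characters occur in any irreducible quotient of it. Conversely, suppose both occur in one irreducible section $D$ of $L$. Then $\eta_\mu RG\eta_\l$ does not annihilate $D$, so it does not annihilate $L$. Thus $m(\l,\mu)=0$, and likewise $m(\mu,\l)=0$.

(b) Assume (E), let $M$ be a Steinberg lattice, and put $v=v_M$. Then $M_v\subseteq M$, and every $\eta_\l$ annihilates $M/M_v$. By the Brauer--Nesbitt theorem, the composition factors of $M/M_v$ are among those of $L$. Hence $M=M_v$. If (E) fails, there are lattices $\pi I\subseteq M'\subset M\subseteq I$ such that no $\l$ occurs in $M/M'$. Then $v_M=v_{M'}$, so $M$ and $M'$ are not both of the form $M_v$.

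(c) Every isomorphism between Steinberg lattices is a scalar, and $\pi^kM_v=M_{v+k}$.

(d) By (b), the lattices between $\pi M_v$ and $M_v$ are the $M_{v'}$ with $v'$ admissible and $v\leq v'\leq v+1$. Take $S\subseteq\X$, and let $v'$ equal $v$ on $S$ and $v+1$ elsewhere. The inequality $v'(\mu)\leq v'(\l)+m(\l,\mu)$ fails precisely when $\l\in S$, $\mu\notin S$ and $\mu\preceq_v\l$. So $v'$ is admissible if and only if $S$ is closed downwards. In that case $\l$ occurs in $M_{v'}/\pi M_v$ if and only if $\l\in S$.

(e) Let $\eta$ be the sum of the orthogonal idempotents $\eta_\l$, one for each class. In the basis of $\eta\St$ formed by the corresponding $E_\l$, the ring $\eta\Lambda\eta$ is the stated matrix ring. As $\Lambda$ is a lattice in a direct sum of copies of $\St$, each irreducible $\Lambda$-module is a composition factor of $L$. By (E) and (a), it is not annihilated by $\eta$. Therefore $\Lambda\eta\Lambda=\Lambda$, and $\Lambda$ is Morita equivalent to $\eta\Lambda\eta$.

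\begin{prop}\label{crit}
Suppose there is $X\subseteq\Pi$ such that $\ell\nmid[G:P_X]$ and $G_X$ is of untwisted type $A$. By this we mean that the fixed points of the simply connected cover of the derived group of ${\bf G}_X$ form a direct product of groups $\SL_k(q')$. Then (E) holds.
\end{prop}

\pf The element $\sum_{g\in G/P_X}g\eta_Xg^{-1}$ is central in $RG$. Taking traces shows that it acts on $\St$ as the scalar $[G:P_X]/|U_X|$, which is a unit. Hence $\eta_XD\neq0$ for every composition factor $D$ of $L$.

By the Gelfand--Graev theorem (Theorem 2.2 of [14]), every non-zero $K\GL_k(q')$-module has an eigenvector for the upper unitriangular group. The same holds for $\SL_k(q')$. Indeed, the module induced to $\GL_k(q')$ restricts to a direct sum of conjugates of the given one by diagonal matrices.

Applying this to one factor after another, we find an eigenvector for $U\cap G_X$ in $\eta_XD$. It is an eigenvector for $U$. Its character is trivial on $U_X$, and on $U^*\cap G_X$, which in type $A$ is the commutator subgroup of $U\cap G_X$. This character takes values in the $p$-th roots of unity of $K$, so it lifts to an element of $\Omega$.

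\begin{note}\label{linear}
Taking $X=\Pi$ gives (E) for $\GL_n(q)$ and $\SL_n(q)$, for every $\ell$. In a classical group we may take the stabilizer of a maximal totally singular subspace. Its index is a product of numbers $q^i+1$, with $i$ odd in the unitary case. So (E) holds whenever $\ell$ divides none of these, and in particular at linear primes; compare Section 4 of [6].

On the other hand, for ${\rm GU}_3(q)$ and $\ell\mid q+1$ we have $|\X|\leq2$, while $L$ has at least three composition factors (Section 3 of [6]). Here (E) fails.
\end{note}

\section{The general linear group}\label{gls}

In this section and the next, $G=\GL_n(q)$. We identify $X$ and $P_X$ with the composition $P=(a_1,\dots,a_k)$ of $n$ given by the block sizes. Then $Q\leq_WP$ means that a rearrangement of $Q$ refines $P$. Define $c(P)\in\C$ by
$$
c_i(P)=\sum_{j}\lfloor a_j/e\ell^i\rfloor .
$$
The number $\nu_\ell((q^j-1)/(q-1))$ is $0$ if $e\nmid j$, and is $d+\nu_\ell(j/e)$ otherwise (Appendix B of [14]). Since $[P:B]$ is the product of the $(q^j-1)/(q-1)$ over $1\leq j\leq a_i$ and $1\leq i\leq k$, it follows that
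\begin{equation}\label{phi}
\phi(P)=\sum_i d_ic_i(P).
\end{equation}
We write $\phi(c)=\sum_id_ic_i$ for $c\in\C$.

For $c\in\C$, let $P_c$ have $n-ec_0$ parts equal to $1$ and $c_i-\ell c_{i+1}$ parts equal to $e\ell^i$, for each $i\geq 0$. Then $c(P_c)=c$. The $P_c$ form the set called ${\cal P}^*$ in [14]. Observe that $\C$ is closed under the componentwise minimum $c\wedge c'$. An {\em $i$-step} is a pair $c<c'$ in $\C$ that differ only in coordinate $i$, and there by $1$.

\begin{lem}\label{steps}
(a) Any $c<c'$ in $\C$ are joined by an increasing chain of steps.

(b) We have $P_c\leq_WP$ if and only if $c\leq c(P)$.
\end{lem}

\pf (a) Let $i$ be the largest index with $c_i<c'_i$. Then $c'_i-1\geq c_i\geq\ell c_{i+1}=\ell c'_{i+1}$. So lowering $c'_i$ by one gives an element of $\C$ that is still at least $c$, and we may use induction.

(b) Refining a composition cannot increase any $c_i$, which gives one implication. For the other, split each part $a$ of $P$ according to its expansion $a=y+e\sum_i y_i\ell^i$, where $0\leq y<e$ and $0\leq y_i<\ell$. This shows that $P_{c(P)}\leq_WP$. Going down an $i$-step splits a part $e\ell^i$ into $\ell$ parts $e\ell^{i-1}$, or into $e$ parts $1$ if $i=0$. Now apply (a).

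\begin{thm}\label{gl}
(a) For all standard parabolic subgroups $P$ and $Q$,
$$
m(P,Q)=\sum_id_i\max(0,c_i(Q)-c_i(P)).
$$
Thus $\X$ is identified with $\C$, the composition factors of $L$ are distinct modules $D_c$, $c\in\C$, and $\Lambda$ is Morita equivalent to the matrix ring defined by (\ref{main}).

(b) The map $v\mapsto M_v$ is a bijection from the set of functions $v:\C\to\mathbb Z$ with
$$
0\leq v(c')-v(c)\leq d_i\quad\text{for every $i$-step }c<c'
$$
onto the set of Steinberg lattices. Two of these lattices are isomorphic if and only if their functions differ by a constant.

(c) The submodules of $M_v/\pi M_v$ correspond to the subsets $S$ of $\C$ such that, for every $i$-step $c<c'$,
$$
c'\in S,\ v(c')-v(c)=0\ \Rightarrow\ c\in S;\qquad c\in S,\ v(c')-v(c)=d_i\ \Rightarrow\ c'\in S.
$$
\end{thm}

\pf Any $N$ with $N\leq_WP$ and $N\leq_WQ$ satisfies $c(N)\leq c(P)\wedge c(Q)$. By Lemma \ref{steps}, equality is attained by a rearrangement of $P_{c(P)\wedge c(Q)}$ contained in $Q$. So Theorem \ref{exp} and (\ref{phi}) give the formula in (a). The rest of (a) follows from Theorem \ref{lat} and Note \ref{linear}.

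For an $i$-step $c<c'$ we have $m(c',c)=0$ and $m(c,c')=d_i$. Given arbitrary $c,c'\in\C$, walk by steps from $c$ down to $c\wedge c'$ and then up to $c'$. The values of $m$ along this path add up to $m(c,c')$. Hence $v$ is admissible as soon as the required inequalities hold for steps. Moreover, for admissible $v$, the equality $v(c')=v(c)+m(c,c')$ holds if and only if the corresponding equality holds at each step of the path. Thus (b) and (c) follow from Theorem \ref{lat}.

\section{Socle and radical series}\label{socs}

The lattice $I$ is $M_0$. By Theorem \ref{gl}, the submodules of $L$ therefore correspond to the subsets of $\C$ closed downwards under the componentwise order. Put
$$
|c|=\sum_ic_i,\qquad h=\sum_{i\geq0}\lfloor n/e\ell^i\rfloor,\qquad b=\nu([G:B]).
$$
The terms of (\ref{gow}) are $L(k)=(I(k)+\pi I)/\pi I$, where $I(k)=\{\xi\in I:f(\xi,I)\subseteq\pi^kR\}$.

\begin{thm}\label{soc}
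(a) For $0\leq j\leq h+1$ we have $soc^j(L)=rad^{h+1-j}(L)$, and the composition factors of this module are the $D_c$ with $|c|<j$. In particular, $L$ has Loewy length $h+1$.

(b) The composition factors of $L(k)$ are the $D_c$ with $\phi(c)\leq b-k$.

(c) After repetitions are deleted, (\ref{gow}) is the socle series (equivalently, the radical series) of $L$ if and only if $d=1$ or $\lfloor n/e\rfloor\leq\ell$.
\end{thm}

\pf (a) A section of $L$ is completely reducible if and only if its composition factors are pairwise incomparable in $\C$. So the socle series is obtained by repeatedly removing the minimal elements of $\C$, and the radical series by repeatedly removing the maximal ones. Now $\C$ has least element $0$ and greatest element $c(G)$, with $|c(G)|=h$. By Lemma \ref{steps}(a), every $c\neq0$ lies one step above some element, and every $c\neq c(G)$ lies one step below some element. Hence both procedures remove the level sets of $|c|$ one at a time.

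(b) By (\ref{form}), $I(k)$ has the function $c\mapsto\max(0,k-b+\phi(c))$. The factor $D_c$ appears in $L(k)$ exactly when this value is $0$.

(c) We have $\phi(c)=\rho(|c|+(d-1)c_0)$, which settles the case $d=1$. If $\lfloor n/e\rfloor\leq\ell$, then $\C$ is a chain, along which both $\phi(c)$ and $|c|$ increase strictly. In the remaining case $\C$ contains $c=(\ell+1,0,\dots)$ and $c'=(\ell,1,0,\dots)$. Here $|c|=|c'|$ but $\phi(c)-\phi(c')=\rho(d-1)>0$. So a term of (\ref{gow}) separates two factors of one socle layer.

\begin{thm}\label{ss}
The module $M_v/\pi M_v$ is completely reducible if and only if $0<v(c')-v(c)<d_i$ for every $i$-step $c<c'$. Such a lattice exists if and only if $d_i\geq2$ for all $i\geq 0$ with $e\ell^i\leq n$. In particular, if $\rho=1$ and $\ell\mid[G:B]$, it exists if and only if $d\geq2$ and $n<e\ell$.
\end{thm}

\pf The first assertion follows from Theorem \ref{gl}(c). By Lemma \ref{steps}(a), there is an $i$-step exactly when $c_i(G)>0$, that is, when $e\ell^i\leq n$. This gives the necessity of the condition on the $d_i$. If the condition holds, take $v(c)=|c|$. Finally, $\ell\mid[G:B]$ means that $e\leq n$, and $\rho=1$ makes $d_0=d$ and $d_i=1$ for $i\geq1$.

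\section{Groups with disconnected centre}\label{disc}

Let $\sigma$ be a Frobenius endomorphism over $F_q$. (The Suzuki and Ree groups, which this excludes, are covered by Theorem \ref{exp}.) Assume that $\bf G$ has connected centre and simply connected derived group ${\bf G}'$. Put $G'={\bf G}'^\sigma$, and write $\det$ for the projection of $G$ onto the abelian group $G/G'$.

Every finite reductive group over $F_q$ acts on its Steinberg module through the adjoint group. It therefore has the same image as a group $G_1$ with $G'\subseteq G_1\subseteq G$, for a suitable $\bf G$ of the above kind. So it suffices to compute the exponents one coset of $G'$ at a time.

Fix a non-trivial character $\psi:F_q^+\to R^*$ and a $\sigma$-stable pinning $(x_\alpha)$ of $\bf G$. Suppose $u\in U$ equals $\prod x_\alpha(t_\alpha)$, over the simple roots of $\bf G$, modulo the non-simple root subgroups. For $X\subseteq\Pi$ put $\l_X(u)=\psi(\sum t_\alpha)$, the sum being over the simple roots of ${\bf G}_X$. Then $\l_X\in\Omega$ has support $X$. We abbreviate $g_{\l_Y\l_X}$ to $g_{YX}$ and define
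$$
m_a(X,Y)=\min\{\nu(g_{YX}):g\in G,\ \det g=a\},\qquad a\in G/G'.
$$
Any two elements of $\Omega$ can be written as $\l={}^h\l_X$ and $\mu={}^{h'}\l_Y$ with $h,h'\in H$. Then $g_{\mu\l}=(h'^{-1}gh)_{YX}$. Hence the exponent $m(\l,\mu)$ of the group $G_1$ is the least $m_a(X,Y)$ with $a\in\det(h'^{-1}G_1h)$.

\begin{thm}\label{graded}
For all $X,Y\subseteq\Pi$ and $a\in G/G'$,
$$
m_a(X,Y)=\min\ \nu\big([G_Y:C_{G_Z}(s)]\big),
$$
where $Z$ runs through the subsets of $Y$ with $Z\leq_WX$, and $s$ runs through the semisimple elements of $G_Z$ with $\det s=a$.
\end{thm}

\pf See Appendix A.

\medskip

Now take $G=\GL_n(q)$ and $G'=\SL_n(q)$. For $P=(a_1,\dots,a_k)$ and $a\in F_q^*$ put
$$
\delta(P)=\nu_\ell(\gcd(a_1,\dots,a_k)),\qquad r(a)=\sup\{r\geq0: a\text{ is an $\ell^r$-th power in }F_q^*\}.
$$
Note that $r(a)=\infty$ for all $a$ if $\ell\nmid q-1$.

\begin{thm}\label{sl}
Let $\l={}^h\l_P$ and $\mu={}^{h'}\l_Q$, and put $a=\det h/\det h'$. The exponent $m(\l,\mu)$ of the group $\SL_n(q)$ is
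$$
m_a(P,Q)=\sum_id_i\max(0,c_i(Q)-c_i(P))+\rho\max\big(0,\ \min(\delta(P),\delta(Q))-r(a)\big).
$$
With these exponents, Theorem \ref{lat} describes all Steinberg lattices of $\SL_n(q)$ and all submodules of their reductions.
\end{thm}

\pf The formula is proved in Appendix B, and (E) holds by Note \ref{linear}.

\begin{note}
If $\ell\nmid q-1$, then $\SL_n(q)$ and $\GL_n(q)$ have the same Steinberg lattices. In general, Theorems \ref{lat}(a) and \ref{sl} show that $D_c$ has $\gcd(\ell^{\delta(P_c)},q-1)$ composition factors as a module for $\SL_n(q)$. The number of constituents of such restrictions was found, for all irreducible modules, by Kleshchev and Tiep [8].
\end{note}

\section{Examples}\label{exs}

We take $\rho=1$ and $\ell=2$, so that $q$ is odd and $e=2$.

\begin{exa}
Let $G=\GL_6(q)$, and write $c_0c_1$ for $c$. The poset $\C$ consists of the chain $00<10<20$ and the square with vertices $20,30,21,31$. The socle layers of $L$ are
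$$
D_{00},\quad D_{10},\quad D_{20},\quad D_{30}\oplus D_{21},\quad D_{31}.
$$
For $q=3$ we have $d=2$, and $\phi$ takes the values $0,2,4,6,5,7$ at $00,10,20,30,21,31$. So (\ref{gow}) is a composition series of length $6$, while the Loewy length is $5$.

The two steps of the chain allow $3\cdot3$ choices of increments. The square allows $1+4+4+1$, counted according to the value of $v(31)-v(20)$. Hence $\GL_6(3)$ has $90$ isomorphism classes of Steinberg lattices. For $q=5$ we have $d=1$, and the number is $4\cdot6=24$. None of these lattices has completely reducible reduction.
\end{exa}

\begin{exa}
For $\GL_2(3)$ we have $d=2$ and $|\C|=2$. There are three classes of Steinberg lattices, and the middle one has completely reducible reduction.

For $\SL_2(q)$ the set $\X$ consists of the trivial character and two classes $\l,\mu$ of non-trivial ones. Theorem \ref{sl} gives
$$
m(1,\l)=m(1,\mu)=d,\qquad m(\l,1)=m(\mu,1)=0,\qquad m(\l,\mu)=m(\mu,\l)=1.
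$$
So there are $3d+1$ classes of Steinberg lattices. The group rings of these rank one groups are studied in [10].
\end{exa}

\section{Appendix A}

We prove Theorem \ref{graded}. Write $\zeta_X=\eta_{\l_X}$.

\subsection{Reduction to a Levi subgroup}

For $w\in W$ we use the Tits representative $\dot w\in G'$ determined by the pinning. If $\alpha$ and $w\alpha$ are both simple roots of $\bf G$, then $\dot wx_\alpha(t)\dot w^{-1}=x_{w\alpha}(t)$ (Section 9.3 of [11]). Hence, if $Z',Z\subseteq\Pi$ and $wZ'=Z$, then
\begin{equation}\label{pin}
\l_Z(\dot wu\dot w^{-1})=\l_{Z'}(u),\qquad u\in U\cap G_{Z'}.
\end{equation}
Now $\zeta_Z$ is the product of $\eta_Z$ and the idempotent of $U\cap G_Z$ defined by $\l_Z$. If in addition $Z'\subseteq X$, then $\l_X$ and $\l_{Z'}$ agree on $U\cap G_{Z'}$, and (\ref{pin}) yields
\begin{equation}\label{move}
\eta_Z\dot w\zeta_X=\zeta_Z\dot w\zeta_X .
\end{equation}

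The next lemma is a version, keeping track of determinants, of Rodier's theorem on the Harish-Chandra restriction of Gelfand--Graev modules; see [4].

\begin{lem}\label{rod}
Let $Z\subseteq X$, $y=w_Zw_X$ and $g\in P_X$. There are $l,l'\in G_Z$ with $\det l=\det l'=\det g$ such that
$$
\eta_Zg\zeta_X\in R\,l\,\zeta_Z\dot y\zeta_X,\qquad \zeta_Xg\eta_Z\in R\,\zeta_X\dot y^{-1}\zeta_Z\,l'.
$$
\end{lem}

\pf Write $g=lu_1\dot wu_2$ with $l\in G_Z$, $u_1\in U_Z$, $u_2\in U$, and $w\in W_X$ satisfying $w^{-1}Z\subseteq\Phi^+$. Then $\det l=\det g$, and $\eta_Zg\zeta_X$ is a multiple of $l\eta_Z\dot w\zeta_X$. We may assume that this is not zero.

Suppose $\alpha\in X$ and $\dot wU_\alpha\dot w^{-1}\subseteq U_Z$. Then $\eta_Z\dot w\zeta_X=\eta_Z\dot wu\zeta_X=\l_X(u)^{-1}\eta_Z\dot w\zeta_X$ for all $u\in U_\alpha$. This is impossible, as $\l_X$ is non-trivial on $U_\alpha$. Thus $wX\subseteq\Phi^-\cup\Phi_Z$.

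The set $\Phi^-\cup\Phi_Z$ consists of the roots whose coefficients on $\Pi\setminus Z$ are all non-positive. So it contains $w\Phi_X^+$. Therefore the positive roots made negative by $w^{-1}$ are exactly those of $\Phi_X^+\setminus\Phi_Z$, which forces $w=y$. As $y^{-1}Z\subseteq X$, the first assertion follows from (\ref{move}).

For the second, apply the first to $g^{-1}$ and $\psi^{-1}$, and then apply the anti-automorphism of $RG$ that inverts the elements of $G$.

\subsection{Divisibility of the diagonal coefficients}

The space $\eta_Z\St$ affords the Steinberg character of $G_Z$ (Section 6.3 of [2]).

\begin{lem}\label{bes}
Let $l\in G_Z$. There is a semisimple $s\in G_Z$ with $\det s=\det l$ such that $\nu(l_{ZZ})\geq\nu([G_Z:C_{G_Z}(s)])$.
\end{lem}

\pf By a theorem of Springer and Steinberg ([12], Part II, 5.16 and 5.19), a Sylow $\ell$-subgroup of $G_Z$ normalizes some $\sigma$-stable maximal torus $\bf T$ of ${\bf G}_Z$. Let $N$ be the normalizer of $\bf T$ in $G_Z$, and let $\chi$ be the Deligne--Lusztig virtual character $R_{\bf T}(1)$ of $G_Z$.

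All constituents of $\chi$ are unipotent, and the Steinberg character has multiplicity $\pm1$ in it. The Steinberg character is the only unipotent constituent of the Gelfand--Graev character of $G_Z$ (Theorem 10.7 of [3]). So the idempotent of $U\cap G_Z$ defined by $\l_Z$ annihilates all other constituents of $\chi$. Now $l_{ZZ}$ is the trace of $\zeta_Zl$ on $\eta_Z\St$. It follows that
\begin{equation}\label{trace}
l_{ZZ}=\pm\frac1{|U\cap G_Z|}\sum_{u\in U\cap G_Z}\l_Z(u)\chi(ul).
\end{equation}

Fix $u$, and let $ul=su'$ be the Jordan decomposition. Unipotent elements lie in $G'$, so $\det s=\det l$. Let $\bf C$ be the connected centralizer of $s$ in ${\bf G}_Z$, and put $C={\bf C}^\sigma$. The character formula (Theorem 4.2 of [3]) reads
$$
\chi(su')=\frac1{|C|}\sum_{g\in G_Z,\ s\in g{\bf T}g^{-1}}Q^{\bf C}_{g{\bf T}g^{-1}}(u'),
$$
where the Green functions $Q$ take integer values. The range of summation is a union of double cosets $CgN$, on each of which the summand is constant. Such a double coset contributes an integer multiple of $|N|/|C\cap gNg^{-1}|$. Since $N$ contains a Sylow $\ell$-subgroup of $G_Z$, this number has valuation at least $\nu([G_Z:C])$.

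Thus $\nu(\chi(ul))\geq\nu([G_Z:C_{G_Z}(s)])$. Choosing $u$ so that $\nu(\chi(ul))$ is least, we obtain the lemma from (\ref{trace}).

\subsection{Proof of Theorem \ref{graded}}

Let $\det g=a$. Write $g=g_1\dot xg_2$ with $g_1\in P_Y$, $g_2\in P_X$, and $x,Z,Z'$ as in Lemma \ref{mack}. Lemmas \ref{mack} and \ref{rod} give
$$
\zeta_Yg\zeta_X=(\zeta_Yg_1\eta_Z)\,\dot x\,(\eta_{Z'}g_2\zeta_X)\in R\,\zeta_Y\dot y_1^{-1}\,(\zeta_Zl_1\dot xl_2\zeta_{Z'})\,\dot y_2\zeta_X,
$$
where $y_1,y_2\in W$, $l_1\in G_Z$, $l_2\in G_{Z'}$ and $\det l_1\det l_2=a$. Put $l=l_1\dot xl_2\dot x^{-1}\in G_Z$, so that $\det l=a$. By (\ref{move}), the middle factor is
$$
\zeta_Zl\eta_Z\dot x\zeta_{Z'}=\zeta_Zl\zeta_Z\dot x\zeta_{Z'}.
$$
Hence $g_{YX}$ is a multiple of $(\dot y_1^{-1})_{YZ}\,l_{ZZ}$. The first factor has valuation at least $m(Z,Y)=\nu([G_Y:G_Z])$. Together with Lemma \ref{bes}, this shows that $m_a(X,Y)$ is at least the stated minimum.

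Conversely, let $Z$ and $s$ be as in the theorem. Lemma \ref{down} and (\ref{pin}) provide $g_1\in G'$ such that $(g_1)_{ZX}$ is a unit. The same lemma applied to $\l_Y^{-1}$, combined with (\ref{pin}) and (\ref{sym}), provides $g_2\in G'$ with $\nu((g_2)_{YZ})=\nu([G_Y:G_Z])$.

Let $\widehat s$ be the sum of the $G_Z$-conjugates of $s$. The Steinberg character of $G_Z$ takes the value $\pm p^k$, for some $k$, at each semisimple element (Section 6.5 of [2]). So $\widehat s$ acts on $\eta_Z\St$ as a unit times $[G_Z:C_{G_Z}(s)]$. The element $g_2\widehat s\,\zeta_Zg_1$ is an $R$-linear combination of elements of determinant $a$, and its $YX$ coefficient has valuation $\nu([G_Y:C_{G_Z}(s)])$. This proves the reverse inequality.

\section{Appendix B}

We deduce the formula of Theorem \ref{sl} from Theorem \ref{graded}. For a composition $N$ of $n$, let $t(N,a)$ be the least value of $\nu([G_N:C_{G_N}(s)])$ over the semisimple $s\in G_N$ of determinant $a$. Then $m_a(P,Q)$ is the least value of $\phi(Q)-\phi(N)+t(N,a)$ over all $N\subseteq Q$ with $N\leq_WP$. We write $r=r(a)$.

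Suppose $\ell\mid q-1$, so that $e=\ell$. Then $\ell^{i+1}c_i(P)\leq n$, with equality if and only if $\delta(P)>i$. Hence
\begin{equation}\label{meet}
\delta(P_{c(P)\wedge c(Q)})=\min(\delta(P),\delta(Q)).
\end{equation}
Also, if $c(N)\leq c(P)$, then $\delta(N)\leq\delta(P)$, and $c_i(N)<c_i(P)$ for $\delta(N)\leq i<\delta(P)$. Since every $d_i\geq\rho$, this gives
\begin{equation}\label{drop}
\phi(P)-\phi(N)\geq\rho(\delta(P)-\delta(N)).
\end{equation}

\begin{lem}\label{lower}
We have $t(N,a)\geq\rho\max(0,\delta(N)-r)$.
\end{lem}

\pf We may assume $r<\delta(N)$, and hence $\ell\mid q-1$. Let $s\in G_N$ be semisimple of determinant $a$. Since $a$ is not an $\ell^{r+1}$-th power, the characteristic polynomial of some block of $s$ has an irreducible factor whose multiplicity $j$ satisfies $\nu_\ell(j)\leq r$. Let this factor have degree $k'$, and let the block have size $k$. The centralizer of the block lies in $\GL_j(q^{k'})\times\GL_{k-jk'}(q)$.

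By (\ref{drop}), with $k$ in place of $n$, the index of $\GL_{jk'}(q)\times\GL_{k-jk'}(q)$ in $\GL_k(q)$ has $\ell$-adic valuation at least $\nu_\ell(k)-\nu_\ell(jk')$. The index of $\GL_j(q^{k'})$ in $\GL_{jk'}(q)$ is divisible by $(q-1)^{j(k'-1)}$, so its $\ell$-adic valuation is at least $k'-1\geq\nu_\ell(k')$. The total is at least $\nu_\ell(k)-\nu_\ell(j)\geq\delta(N)-r$.

\begin{lem}\label{upper}
If $N$ is a rearrangement of some $P_c$, then $t(N,a)\leq\rho\max(0,\delta(N)-r)$.
\end{lem}

\pf Let $k$ be the smallest part of $N$. We take $s$ to be the identity outside one block of size $k$. If $k=1$, then $s$ is central in $G_N$ and there is nothing to prove. So let $k=e\ell^i$.

Suppose $\ell\nmid q-1$, so that $e$ is the order of $q$ modulo $\ell$. The subgroup $\GL_{\ell^i}(q^e)$ of $\GL_k(q)$ has index prime to $\ell$. Its scalar matrices have every possible determinant over $F_q$, because the norm is onto and $\ell^i$ is prime to $q-1$. Taking one of them for the block gives $t(N,a)=0$.

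Suppose $\ell\mid q-1$. Then $k=\ell^\delta$ with $\delta=\delta(N)\geq1$. Put $j=\min(r,\delta)$ and write $a=\beta^{\ell^j}$ with $\beta\in F_q^*$. Take for the block the diagonal matrix with $\ell^j$ entries $\beta$ and all other entries $1$. Its centralizer contains $\GL_{\ell^j}(q)\times\GL_{k-\ell^j}(q)$. By (\ref{phi}), the index of this subgroup has valuation $d_j+\cdots+d_{\delta-1}$. This equals $\rho(\delta-j)$ unless $j=0$ and $d>1$.

Since $\ell\mid q-1$, the inequality $d>1$ occurs only for $\ell=2$ and $q\equiv3\bmod4$. In that case take instead an element of $\GL_1(q^2)\subseteq\GL_2(q)$ of norm $a$, extended by the identity. Its centralizer contains $\GL_1(q^2)\times\GL_{k-2}(q)$. Up to a power of $p$, this subgroup has index
$$
\frac{q^k-1}{q^2-1}\,(q^{k-1}-1),
$$
whose $2$-adic valuation is $(\delta-1)+1=\delta$, as required.

\medskip

\noindent{\it Proof of the formula in Theorem \ref{sl}.} Let $N_0\subseteq Q$ be a rearrangement of $P_{c(P)\wedge c(Q)}$. Then $N_0\leq_WP$ and $\phi(Q)-\phi(N_0)=m(P,Q)$. If $\ell\nmid q-1$, Lemma \ref{upper} gives $m_a(P,Q)\leq m(P,Q)$, and the reverse inequality is trivial.

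Suppose $\ell\mid q-1$. By (\ref{meet}), $\delta(N_0)=\min(\delta(P),\delta(Q))$. So Lemma \ref{upper}, applied to $N_0$, shows that $m_a(P,Q)$ is at most the stated value. Any other $N\subseteq Q$ with $N\leq_WP$ satisfies $c(N)\leq c(N_0)$. By (\ref{drop}) and Lemma \ref{lower},
\begin{align*}
\phi(Q)-\phi(N)+t(N,a)&\geq m(P,Q)+\rho(\delta(N_0)-\delta(N))+\rho\max(0,\delta(N)-r)\\
&\geq m(P,Q)+\rho\max(0,\delta(N_0)-r).
\end{align*}
This completes the proof.

\bigskip

\noindent{\bf{\Large References}}

\begin{enumerate}
\item[{[1]}] J. Brundan, R. Dipper and A. Kleshchev, {\it Quantum linear groups and representations of $GL_n(\mathbb F_q)$}, Mem. Amer. Math. Soc. 149 (2001), no. 706.
\item[{[2]}] R. W. Carter, {\it Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.
\item[{[3]}] P. Deligne and G. Lusztig, {\it Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.
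\item[{[4]}] F. Digne, G. I. Lehrer and J. Michel, {\it The characters of the group of rational points of a reductive group with non-connected centre}, J. Reine Angew. Math. 425 (1992), 155--192.
\item[{[5]}] S. Doty, {\it Submodules of symmetric powers of the natural module for $GL_n$}, Contemp. Math. 88 (1989), 185--191.
\item[{[6]}] M. Geck, {\it On the $\ell$-modular composition factors of the Steinberg representation}, J. Algebra 475 (2017), 370--391; arXiv:1504.04157.
\item[{[7]}] R. Gow, {\it The Steinberg lattice of a finite Chevalley group and its modular reduction}, J. London Math. Soc. 67 (2003), 593--608.
\item[{[8]}] A. Kleshchev and P. H. Tiep, {\it Representations of finite special linear groups in non-defining characteristic}, Adv. Math. 220 (2009), 478--504.
\item[{[9]}] C. Mautner, {\it Flag space, matroidal Schur algebras and the Steinberg representation}, arXiv:2607.20779.
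\item[{[10]}] W. Plesken, {\it Group rings of finite groups over $p$-adic integers}, Lecture Notes in Math. 1026, Springer, 1983.
\item[{[11]}] T. A. Springer, {\it Linear algebraic groups}, second edition, Birkh\"auser, 1998.
\item[{[12]}] T. A. Springer and R. Steinberg, {\it Conjugacy classes}, in: Seminar on algebraic groups and related finite groups, Lecture Notes in Math. 131, Springer, 1970, 167--266.
\item[{[13]}] R. Steinberg, {\it Prime power representations of finite linear groups II}, Canad. J. Math. 9 (1957), 347--351.
\item[{[14]}] F. Szechtman, {\it Steinberg lattice of the general linear group and its modular reduction}, J. Group Theory 14 (2011); arXiv:0812.2232.
\item[{[15]}] L. Thams, {\it The subcomodule structure of the quantum symmetric powers}, Bull. Austral. Math. Soc. 50 (1994), 29--39.
\end{enumerate}

\end{document}
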